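# On new countable sequences and ground models that contain a club

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that $V\subseteq W$ are models of ZFC with the same ordinals, and that $\kappa$ is regular and uncountable in $W$. Gitik proved that if $W$ has a real which is not in $V$, then $\mathcal P_\kappa(\kappa^+)\setminus V$ is stationary. We show that this does not extend to new $\omega$-sequences of ordinals.

In the first section we obtain, from a measurable cardinal, an inner model which misses an $\omega$-sequence in $\kappa$ and contains a club of $\mathcal P_\kappa(\kappa^+)$. We can have $\kappa=\aleph_2$. The inner model can satisfy square everywhere, so the example also contradicts a theorem stated by Dobrinen.

In the second section we use Woodin cardinals to get such an example in which the larger model is a set generic extension of the smaller one.

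In the third section we assume that $V$ computes $\kappa^+$ correctly. Under $\square_\kappa$ in $V$ we characterize when $V$ contains a club of $\mathcal P_\kappa(\kappa^+)$. Without assuming square, we show that a counterexample yields an inner model with a measurable cardinal. This gives an equiconsistency.

## §0. Introduction

The ground model is called *co-stationary* in $\mathcal P_\kappa(\lambda)$ if the members of $\mathcal P_\kappa(\lambda)$ which lie outside it form a stationary set. Abraham and Shelah [AbSh] proved co-stationarity in $\mathcal P_{\aleph_1}(\aleph_2)$ for ccc forcing which adds a real. Gitik removed every restriction on the extension.

**Theorem A (Gitik).** *[Gi].* Let $V\subseteq W$ be models of ZFC with the same ordinals. Let $\kappa$ be regular and uncountable in $W$, and let $\lambda\ge(\kappa^+)^W$. If there is a real in $W\setminus V$, then $\mathcal P_\kappa(\lambda)\setminus V$ is stationary in $W$.

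Dobrinen and Friedman [DoFr] took up the problem of extending this to extensions with no new reals. When there are no new $\omega$-sequences either, large cardinals are needed for co-stationarity, and they obtained several equiconsistencies. The remaining case is that of a new $\omega$-sequence:

> Suppose that some $r:\omega\to\lambda$ is in $W\setminus V$, and that $\kappa<\lambda$ is regular and uncountable in $W$. Must $\mathcal P_\kappa(\lambda)\setminus V$ be stationary?

To our knowledge this has remained open in ZFC, also for forcing extensions. The strongest statement in print is the following, which we take from the abstract of [Do].

**Statement B (Dobrinen).** *[Do].* The answer is positive if $V\models\square_\kappa$ for every $\kappa$ which is regular in $W$.

We prove that the answer is negative, relative to a measurable cardinal (1.2 and 1.3). It is negative for set forcing too, relative to a proper class of Woodin cardinals (2.0). The example in 1.2 can satisfy the hypothesis of B, so B needs a further assumption (1.4).

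In the other direction, the answer is positive, with no square assumption, if there is no inner model with a measurable cardinal and $(\kappa^+)^W$ is a successor cardinal in $V$ (3.3).

The idea behind the examples is short. Given $\square_\kappa$, a typical member of $\mathcal P_\kappa(\kappa^+)$ is determined by two ordinals, or by one ordinal and any cofinal $\omega$-sequence. So $V$ only needs to contain the $\omega$-sequences from one unbounded subset of $\kappa^+$. The target of an elementary embedding with uncountable critical point contains every $\omega$-sequence of fixed points, whatever other sequences it misses.

**Notation 0.0.** (0) We work in $W$, and $V$ is an inner model of $W$ satisfying ZFC. Cardinals, cofinalities and clubs are those of $W$ unless we say otherwise. The cardinal $\kappa$ is regular and uncountable.

(1) $V$ *contains a club of* $\mathcal P_\kappa(\lambda)$ if all members of some club of $\mathcal P_\kappa(\lambda)$ belong to $V$. This is the negation of co-stationarity.

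(2) ${}^\omega Z$ is the set of all $\omega$-sequences from $Z$, and $S^\mu_\kappa=\{\beta<\mu:\operatorname{cf}(\beta)=\kappa\}$.

(3) For a set of ordinals $C$, we write $C(i)$ for its $i$-th element, and $\operatorname{acc}(C)$ for the set of its limit points below $\sup C$.

(4) A $\square_\eta$-sequence is a sequence $\langle C_\gamma:\eta<\gamma<\eta^+,\ \gamma\text{ limit}\rangle$ such that each $C_\gamma\subseteq(\eta,\gamma)$ is a club of $\gamma$, $\operatorname{otp}(C_\gamma)\le\eta$, and $C_\beta=C_\gamma\cap\beta$ for $\beta\in\operatorname{acc}(C_\gamma)$.

## §1. On inner models that contain a club

We begin by recovering the trace of an elementary submodel on $\eta^+$ from its trace on $\eta$. Computations of this kind are standard; see [Ba] and the proof of [DzSh, 1.1].

**Lemma 1.0.** Let $\bar C$ be a $\square_\eta$-sequence, and let $\bar g=\langle g_\beta:\eta\le\beta<\eta^+\rangle$, where $g_\beta:\eta\to\beta$ is onto. Suppose that $X\prec H(\chi)$ for a large regular $\chi$, that $|X|\le\eta$, and that $\eta,\bar C,\bar g\in X$. Put
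$$a=X\cap\eta,\qquad x=X\cap\eta^+,\qquad \gamma=\sup x.$$
*Then*:

(1) If $A\subseteq x\setminus\eta$ is cofinal in $\gamma$, then $x=\bigcup_{\beta\in A}g_\beta[a]$.

(2) If $\operatorname{cf}(\gamma)>\aleph_0$, then $\{C_\gamma(i):i\in a\cap\operatorname{otp}(C_\gamma)\}$ is a cofinal subset of $x$.

**Proof.** (1) By elementarity, $x\cap\beta=g_\beta[a]$ for every $\beta\in x\setminus\eta$. Also, $x$ has no last element.

(2) The set $\operatorname{acc}(C_\gamma)\cap\operatorname{acc}(x)$ is a club of $\gamma$. Take $\beta$ in it, and let $\beta^*=\min(x\setminus\beta)$. Then $\beta^*$ is a limit ordinal and $C_{\beta^*}\in X$. Hence $x\cap C_{\beta^*}$ is cofinal in $x\cap\beta^*=x\cap\beta$, and so it is cofinal in $\beta$. By coherence,
$$C_{\beta^*}\cap\beta=C_\beta=C_\gamma\cap\beta.$$
In particular, $x\cap C_\gamma$ is cofinal in $\beta$.

The enumeration of $C_{\beta^*}$ is in $X$, and its domain is at most $\eta$. So $C_{\beta^*}(i)\in x$ iff $i\in a$. Therefore, whenever $C_\gamma(i)<\beta$, we have $C_\gamma(i)\in x$ iff $i\in a$. As such $\beta$ are cofinal in $\gamma$, the set in (2) is $x\cap C_\gamma$, and it is cofinal in $\gamma$. ★$_{1.0}$

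**Theorem 1.1.** Assume that:

*(i)* $(\kappa^+)^V=\kappa^+$ and $V\models\square_\kappa$.

*(ii)* There is an unbounded $Z\subseteq\kappa^+$ with ${}^\omega Z\subseteq V$.

*Then* $V$ contains a club of $\mathcal P_\kappa(\kappa^+)$.

**Proof.** By *(i)*, we can choose $\bar C,\bar g\in V$ as in 1.0 for $\eta=\kappa$. Let $X\prec H(\chi)$ be such that $|X|<\kappa$, $\delta=X\cap\kappa$ is an ordinal, and $\kappa,\bar C,\bar g,Z\in X$. The sets $x=X\cap\kappa^+$ obtained in this way include a club, so it is enough to show that $x\in V$. Let $\gamma=\sup x$.

Suppose that $\operatorname{cf}(\gamma)=\aleph_0$. Since $Z\cap x$ is cofinal in $\gamma$, there is a cofinal $A\subseteq (Z\cap x)\setminus\kappa$ of order type $\omega$. By *(ii)*, $A\in V$.

Suppose that $\operatorname{cf}(\gamma)>\aleph_0$. Let $A$ be the set in 1.0(2). It is defined from $C_\gamma$ and $\delta$, so again $A\in V$.

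In both cases $x=\bigcup_{\beta\in A}g_\beta[\delta]\in V$. ★$_{1.1}$

For the rest of this section and in the next one, $\theta$ is a measurable cardinal. Let $j:W\to M$ be the $\omega$-th iterated ultrapower by a normal measure on $\theta$, and let $r=\langle\theta_n:n<\omega\rangle$ be its critical sequence, with $\theta_0=\theta$. We use the following facts from [Ku]:

- Every element of $M$ is $j(F)(\theta_0,\dots,\theta_{n-1})$ for some $n<\omega$ and some function $F$ on $[\theta]^n$.
- $M$ contains all sets of rank at most $\theta$.
- $j(\theta)=\sup_n\theta_n$. This ordinal is regular in $M$, so $r\notin M$.

**Theorem 1.2.** Let $\kappa=(2^\theta)^+$, and let $\lambda$ be a cardinal with $\kappa<\lambda<\kappa^{+\theta}$. Assume that $\square_\eta$ holds for every cardinal $\eta\in[\kappa,\lambda)$. *Then*:

(1) $r\in{}^\omega\kappa\setminus M$, and $M$ has the same cardinals as $W$ in the interval $[\kappa,\lambda]$.

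(2) $M$ contains a club of $\mathcal P_\kappa(\lambda)$.

**Proof.** (1) The representation of the elements of $M$ shows that $j$ is continuous at every limit ordinal of cofinality other than $\theta$. It also shows that $|j(\alpha)|\le(2^\theta)^\theta<\kappa$ for $\alpha<\kappa$. Hence $j(\theta)<\kappa$ and $j(\kappa)=\kappa$. For $\xi<\theta$ we have
$$\kappa^{+\xi}\le j(\kappa^{+\xi})=(\kappa^{+\xi})^M\le\kappa^{+\xi}.$$
This proves (1), and shows that all cardinals in $[\kappa,\lambda]$ are fixed by $j$.

We also note the following. If $\eta\in[\kappa,\lambda)$ is a cardinal, then the fixed points of $j$ are unbounded in $\eta^+$, because every ordinal of countable cofinality which is closed under $j$ is fixed.

(2) We show that the relevant sets belong to the class
$$D=\{j(F)(\theta): F\text{ is a function on }\theta\}\subseteq M.$$

**Fact 1.2.a.** The class $D$ includes the range of $j$. It contains:

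- every set which is definable in $M$ from members of $D$;
- every sequence of members of $D$ of length less than $\theta$;
- every limit ordinal $\gamma$ with $j[\gamma]\subseteq\gamma$.

**Proof.** For the range of $j$, use constant functions. For definability, apply the definition pointwise to the representing functions.

If $\sigma<\theta$, then $\langle j(F_i)(\theta):i<\sigma\rangle=j(F)(\theta)$, where $F(\alpha)=\langle F_i(\alpha):i<\sigma\rangle$.

Finally, let $\gamma$ be a limit ordinal with $j[\gamma]\subseteq\gamma$. If $\operatorname{cf}(\gamma)\ne\theta$, then $j(\gamma)=\gamma$. Otherwise, let $F:\theta\to\gamma$ be increasing, continuous and cofinal. Then $j(F)(\theta)=\sup_{\alpha<\theta}j(F(\alpha))=\gamma$. ★$_{1.2.a}$

*Continuation of the proof of 1.2.* For each cardinal $\eta\in[\kappa,\lambda)$, choose sequences as in 1.0, and let $\bar C^\eta,\bar g^\eta$ be their images under $j$. Since $\eta$ and $\eta^+$ are fixed, the images are again sequences as in 1.0. They belong to $D$.

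Let $X\prec H(\chi)$ be such that $|X|<\kappa$, $X\cap\kappa$ is an ordinal, and $X$ contains $\theta,\kappa,\lambda$, $j\restriction\lambda$ and the function $\eta\mapsto(\bar C^\eta,\bar g^\eta)$. As $\theta\subseteq X$, every cardinal in $[\kappa,\lambda]$ is in $X$. We prove that $X\cap\eta\in D$ by induction on the cardinals $\eta\in[\kappa,\lambda]$.

The ordinal $X\cap\kappa$ is closed under $j$, so it is in $D$. If $\eta>\kappa$ is a limit cardinal, then $X\cap\eta$ is the union of fewer than $\theta$ of the earlier sets, so it is in $D$.

Now suppose that $a=X\cap\eta\in D$ and $\eta<\lambda$. Let $x=X\cap\eta^+$ and $\gamma=\sup x$. Since $x$ is closed under $j$, so is $\gamma$. Hence $\gamma\in D$. We find a cofinal $A\subseteq x\setminus\eta$ in $D$.

If $\operatorname{cf}(\gamma)=\aleph_0$, let $A\subseteq x\setminus\eta$ be a cofinal set of order type $\omega$ consisting of fixed points of $j$. Such a set exists by the elementarity of $X$, and $A=j(A)\in D$.

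If $\operatorname{cf}(\gamma)>\aleph_0$, let $A$ be the set in 1.0(2). It is defined in $M$ from $\bar C^\eta$, $\gamma$ and $a$, so $A\in D$.

By 1.0(1), $x$ is defined in $M$ from $\bar g^\eta$, $A$ and $a$. Hence $x\in D$, which completes the induction. So $X\cap\lambda\in M$ for every $X$ as above. ★$_{1.2}$

**Corollary 1.3.** If a measurable cardinal is consistent, then it is consistent that some inner model contains all reals, misses an $\omega$-sequence of ordinals below $\omega_2$, and contains a club of $\mathcal P_{\aleph_2}(\aleph_3)$.

**Proof.** Let $\kappa=(2^\theta)^+$. We may assume $\square_\kappa$, since Jensen's forcing for adding it adds no $\kappa$-sequences. Then $M\models\square_\kappa$ and $(\kappa^+)^M=\kappa^+$.

Let $Z$ be the set of fixed points of $j$ below $\kappa^+$. It is unbounded. For $s\in{}^\omega Z$ we have $s=j(s)\in M$.

Force over $W$ with $\operatorname{Col}(\omega_1,2^\theta)$. This forcing has size $2^\theta$ and adds no $\omega$-sequences. So $\kappa$ becomes $\aleph_2$, $\kappa^+$ becomes $\aleph_3$, and ${}^\omega Z\subseteq M$ remains true. Apply 1.1 to $M$ in the extension. ★$_{1.3}$

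**Remark 1.4.** (0) Take $W=L[U]$. Then $\square_\eta$ holds for every uncountable $\eta$ (see [SchZe]), both in $W$ and, by elementarity, in $M$. So the pair $M\subseteq W$ satisfies the hypothesis of Statement B, while by 1.2 it fails the conclusion. Thus B is not provable in ZFC, unless measurable cardinals are inconsistent.

(1) In 1.3 we cannot replace $\aleph_2$ by $\aleph_1$. Suppose that $\lambda\ge\aleph_2$ and that $V$ contains a club of $\mathcal P_{\aleph_1}(\lambda)$. By Theorem A, $V$ contains all reals. Each member of ${}^\omega\lambda$ has its range in a countable set from $V$, so it is in $V$.

## §2. On set generic extensions

The model $W$ is not a set generic extension of $M$. To get an example by forcing, we replace $M$ by a model with the same small sets, over which the necessary information is generic.

We use three results of inner model theory; see [St1], [St2] and [Fa]. Here $X$ is a set of ordinals. A premouse is *countably iterable* if every countable premouse which embeds elementarily into it is $(\omega_1+1)$-iterable.

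(a) If there is a proper class of Woodin cardinals, then for every $X$ the mouse $M_1^\#(X)$ exists and is fully iterable.

(b) $M_1^\#(X)$ is the only sound, countably iterable $X$-premouse which is not 1-small and whose proper initial segments are all 1-small.

(c) (Woodin) Suppose that $M_1^\#(X)$ is fully iterable, and let $A$ be a set of ordinals. Then there is an iterate $N$ of the proper class model $M_1(X)$ such that $A$ is generic over $N$ for the extender algebra of $N$, which is a set forcing. The model $N$ contains $X$, and it has the same subsets of $\sup X$ as $M_1^\#(X)$.

**Theorem 2.0.** If a proper class of Woodin cardinals is consistent, then it is consistent that there is a set forcing which has the following properties:

(1) It adds no reals.

(2) It adds an $\omega$-sequence of ordinals below the $\omega_2$ of the extension.

(3) In the extension, the ground model contains a club of $\mathcal P_{\aleph_2}(\aleph_3)$.

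**Proof.** Let $W$ have a proper class of Woodin cardinals. Let $\theta,j,M,r$ be as in §1, and let $\kappa=(2^\theta)^+$. As in 1.3, we may assume $\square_\kappa$, since set forcing preserves a proper class of Woodin cardinals. Let $Z$ be the set of fixed points of $j$ below $\kappa^+$.

Choose a set of ordinals $X\in M$ with $\sup X\ge\kappa^+$ such that $H(\kappa^{++})^M\subseteq L[X]$.

**Fact 2.0.a.** $M_1^\#(X)\in M$.

**Proof.** By (a) and elementarity, $M$ has its own version $P$ of $M_1^\#(X)$. By (b), it suffices to show that $P$ is countably iterable in $W$.

Let $\bar P$ be a countable premouse which embeds elementarily into $P$. Then $\bar P$ is in $M$ and is countable there. The tree of finite approximations to an embedding of $\bar P$ into $P$ is in $M$. By the absoluteness of well-foundedness, $M$ contains such an embedding.

Hence $M$ has an $(\omega_1+1)$-iteration strategy for $\bar P$. Since $M$ contains all sets of rank at most $\theta$, this is also such a strategy in $W$. ★$_{2.0.a}$

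*Continuation of the proof of 2.0.* Let $A$ be a set of ordinals such that $Z\in L[A]$ and $H(\kappa^+)^W\subseteq L[A]$. Let $N$ be given by (c). Then $N\subseteq N[A]\subseteq W$, and $N[A]$ is a set generic extension of $N$.

As $H(\kappa^{++})^M\subseteq N$, we have:

- $N$ contains all reals of $W$;
- $(\kappa^+)^N=\kappa^+$ and $N\models\square_\kappa$;
- ${}^\omega Z\subseteq N$.

Every subset of $j(\theta)$ in $N$ belongs to $M_1^\#(X)$, and so to $M$ by 2.0.a. Therefore $r\notin N$. On the other hand, $r$ and $Z$ are in $N[A]$.

Let $\eta=(2^\theta)^W$. By the choice of $A$, the model $N[A]$ satisfies $\eta^{\aleph_0}=\eta$ and $\kappa=\eta^+$. Let $G$ be generic over $N[A]$ for $\operatorname{Col}(\omega_1,\eta)$. In $N[A][G]$ we have $\kappa=\aleph_2$ and $\kappa^+=\aleph_3$, and there are no $\omega$-sequences of ordinals beyond those of $N[A]$.

So the pair $N\subseteq N[A][G]$ satisfies (1) and (2). It also satisfies the assumptions of 1.1, which gives (3). Finally, $N[A][G]$ is a set generic extension of $N$. ★$_{2.0}$

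## §3. On the converse, and the need for a measurable cardinal

We now show that condition *(ii)* of 1.1 is necessary. The method is to code a sequence by the way in which members of a club interleave. It goes back to the proofs of Theorem A in [AbSh], [Gi] and [Ve]. The use of a closed game is as in [Ve].

**Lemma 3.0.** Suppose that $V$ contains a club of $\mathcal P_\kappa(\lambda)$, and that $\mu$ is regular with $\kappa<\mu\le\lambda$. Let $T_n\subseteq S^\mu_\kappa$ be stationary for $n<\omega$.

*Then* there is a sequence $\langle\beta_n:n<\omega\rangle\in V$ with $\beta_n\in T_n$ for all $n$.

**Proof.** Fix $F:\lambda^{<\omega}\to\lambda$ such that $V$ contains every $x\in\mathcal P_\kappa(\lambda)$ which is closed under $F$ and satisfies $x\cap\kappa\in\kappa$. Write $\operatorname{cl}$ for the closure under $F$.

Consider the following game. Player II opens with an ordinal $\delta<\kappa$. In round $n$:

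- II plays $\zeta_n<\mu$;
- I plays $\xi_n<\mu$;
- II plays $\beta_n\in T_n$ with $\beta_n>\max\{\zeta_n,\xi_n\}$.

Let $x=\operatorname{cl}(\delta\cup\{\beta_n:n<\omega\})$. Player II wins iff $x\cap\kappa=\delta$ and $x\cap[\zeta_n,\beta_n)=\emptyset$ for every $n$. A loss for II is witnessed at a finite stage, so the game is determined.

**Fact 3.0.a.** Player II has a winning strategy.

**Proof.** Let $\sigma$ be a strategy for I, viewed as a function of the moves of II. Choose an increasing sequence of ordinals $\beta_n\in T_n$ above $\kappa$, each closed under $\sigma$. Choose $\delta<\kappa$ such that the set $x=\operatorname{cl}(\delta\cup\{\beta_n:n<\omega\})$ satisfies $x\cap\kappa=\delta$.

As $|x|<\kappa=\operatorname{cf}(\beta_n)$, the ordinal $\zeta_n=\sup(x\cap\beta_n)+1$ is below $\beta_n$. Let II play these ordinals against $\sigma$. All moves of II which precede $\xi_n$ are below $\beta_n$, so $\xi_n<\beta_n$. The play is legal, and II wins it. So $\sigma$ is not winning. ★$_{3.0.a}$

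*Continuation of the proof of 3.0.* We run two plays in which II follows a winning strategy, and mark the moves of the second play by primes. Player II first supplies $\delta,\zeta_0,\delta',\zeta_0'$. Put $\beta_{-1}=\zeta_0'$.

At step $n$, let I play $\xi'_n=\max\{\beta_{n-1},\zeta_n\}$ in the second play. This produces $\beta_n'$ and $\zeta'_{n+1}$. Then let I play $\xi_n=\max\{\beta'_n,\zeta'_{n+1}\}$ in the first play. This produces $\beta_n$ and $\zeta_{n+1}$. For all $n$ we have
$$\zeta'_n\le\beta_{n-1}<\beta'_n\qquad\text{and}\qquad\zeta_n<\beta_n'<\beta_n.$$
Let $x$ and $x'$ be the resulting sets. Since II wins both plays, $x,x'\in V$, and
$$\beta_n'=\min(x'\setminus\beta_{n-1}),\qquad\beta_n=\min(x\setminus\beta_n').$$
This recursion can be carried out in $V$. ★$_{3.0}$

**Theorem 3.1.** Suppose that $V$ contains a club of $\mathcal P_\kappa(\lambda)$, and that $\mu$ is regular with $\kappa<\mu\le\lambda$.

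(1) If $\mu$ is a successor cardinal in $V$, then there is an unbounded $Z\subseteq\mu$ with ${}^\omega Z\subseteq V$.

(2) If ${}^\omega\kappa\subseteq V$, then ${}^\omega\lambda\subseteq V$.

(3) If $W$ is an extension of $V$ by $\mu$-cc forcing, then ${}^\omega\lambda\subseteq V$.

**Proof.** (1) We use an Ulam matrix. Let $\mu=(\eta^+)^V$, and choose in $V$ a sequence of injections $e_\beta:\beta\to\eta$ for $\beta<\mu$. For $\xi<\mu$ and $i<\eta$, let
$$T^i_\xi=\{\beta\in S^\mu_\kappa:\xi<\beta\ \text{ and }\ e_\beta(\xi)=i\}.$$
For each $\xi$, some $T^i_\xi$ is stationary. So there is an $i$ for which $Z=\{\xi<\mu:T^i_\xi\text{ is stationary}\}$ is unbounded.

Given $\langle\xi_n:n<\omega\rangle\in{}^\omega Z$, apply 3.0 to the sets $T^i_{\xi_n}$. Then $\xi_n=e_{\beta_n}^{-1}(i)$ for all $n$, so $\langle\xi_n:n<\omega\rangle\in V$.

(2) Let $s\in{}^\omega\lambda$. There is an $x\in V\cap\mathcal P_\kappa(\lambda)$ which includes the range of $s$. The order isomorphism of $x$ with its order type is in $V$, and it carries $s$ to a member of ${}^\omega\kappa$.

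(3) In $V$, split $(S^\mu_\kappa)^V$ into $\kappa$ stationary sets. They remain stationary subsets of $S^\mu_\kappa$ in $W$. As in (1), Lemma 3.0 gives ${}^\omega\kappa\subseteq V$. Now use (2). ★$_{3.1}$

**Conclusion 3.2.** Suppose that $(\kappa^+)^V=\kappa^+$ and $V\models\square_\kappa$. By 1.1 and 3.1(1), $V$ contains a club of $\mathcal P_\kappa(\kappa^+)$ if and only if ${}^\omega Z\subseteq V$ for some unbounded $Z\subseteq\kappa^+$.

For the lower bound we use the Dodd–Jensen core model $K$. The following hold when there is no inner model with a measurable cardinal; see [DoJe] and [Ze].

(K1) Every ordinal $\alpha\ge\omega_2$ of countable cofinality is singular in $K$.

(K2) There is no nontrivial elementary embedding of $K$ into a transitive class.

(K3) No measure on the sequence of $K$ is total on $K$. Moreover, $K$ is universal: in the coiteration of $K$ with a mouse $Q$, the $Q$-side has no truncation, and it ends with an initial segment of the last model on the $K$-side.

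(K4) A mouse of an inner model is a mouse, and so is any premouse which embeds elementarily into a mouse. On each side of a coiteration there are finitely many truncations, the critical points increase, and each critical point is regular in all later models.

**Theorem 3.3.** Assume that:

*(i)* There is no inner model with a measurable cardinal.

*(ii)* Some regular $\mu$ with $\kappa<\mu\le\lambda$ is a successor cardinal in $V$.

*(iii)* ${}^\omega\lambda\not\subseteq V$.

*Then* $\mathcal P_\kappa(\lambda)\setminus V$ is stationary.

**Proof.** Suppose that $V$ contains a club of $\mathcal P_\kappa(\lambda)$. By 3.1(2), ${}^\omega\kappa\not\subseteq V$. By 3.1(1), there is an unbounded $Z\subseteq\mu$ with ${}^\omega Z\subseteq V$. Looking at sequences from two elements of $Z$, we see that $V$ contains all reals.

Assumption *(i)* also holds in $V$. Let $I=({}^\omega\mu)^V$. Choose an ordinal $\chi$ with $\operatorname{cf}^V(\chi)>|I|^V$ such that $R=(V_\chi)^V$ is a $\Sigma_m$-elementary submodel of $V$. Here $m$ is large enough to reflect the definition of $K$, (K1), and the first sentence of (K3).

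**Fact 3.3.a.** There is an $H\prec R$ with $Z\subseteq H$, ${}^\omega H\subseteq H$ and $\kappa\not\subseteq H$.

**Proof.** In $V$, choose $X\prec R$ of size $2^{\aleph_0}$ such that $\mu\in X$ and $X$ is closed under $\omega$-sequences. As $V$ contains all reals, $X$ is closed under the $\omega$-sequences of $W$ too. Let
$$H=\{f(s): f\in X\text{ is a function on }I,\ s\in{}^\omega Z\}.$$
Clearly $Z\subseteq H$.

Fix a pairing function on $\omega$, and write $(s)_n$ for the $n$-th column of $s$. Then countably many members of ${}^\omega Z$ can be merged into one. By the choice of $\operatorname{cf}^V(\chi)$, the model $R$ contains Skolem functions on $I$ for each formula. So the Tarski–Vaught test gives $H\prec R$.

Consider a sequence $\langle f_n(s_n):n<\omega\rangle$ from $H$. We have $\langle f_n:n<\omega\rangle\in X$. Hence the function $f(t)=\langle f_n((t)_n):n<\omega\rangle$ on $I$ is in $X$. Choose $s\in{}^\omega Z$ with $(s)_n=s_n$ for all $n$. Then the given sequence is $f(s)$, so it is in $H$.

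Finally, ${}^\omega H\subseteq H\subseteq V$, whereas ${}^\omega\kappa\not\subseteq V$. So $\kappa\not\subseteq H$. ★$_{3.3.a}$

*Continuation of the proof of 3.3.* Let $\pi:\bar H\to R$ be the inverse of the transitive collapse of $H$, and let $\rho<\kappa$ be its critical point. The model $\bar H$ is closed under $\omega$-sequences, and its height is at least $\mu$.

Since $\omega_1\subseteq H$ and $\omega_1\in H$, we have $\rho>\omega_1$. As $\rho$ is a cardinal of $\bar H$, it follows that $\omega_2^{\bar H}\le\rho$.

Let $Q=K^{\bar H}$. It embeds elementarily into $K^R$, so by (K4) it is a mouse. It has no total measures.

**Fact 3.3.b.** $\mathcal P(\rho)\cap K\subseteq Q$.

**Proof.** Coiterate $K$ and $Q$. The $Q$-side has no truncation and $Q$ has no total measures, so this side does not move. Thus $Q$ is an initial segment of the last model on the $K$-side.

If $K$ and $Q$ agree below $\kappa$, we are done, since $(\rho^+)^K\le\kappa$. Suppose that they do not. The first measure used on the $K$-side has index below $\kappa$, and it is not total. So $K$ is truncated at once to a mouse of size less than $\kappa$.

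Let $N_\alpha$, $\rho_\alpha$ and $i_{\alpha\beta}$ be the models, critical points and maps of this side. For $0<\alpha<\kappa$ we have $|N_\alpha|<\kappa$. As the height of $Q$ exceeds $\kappa$, the iteration does not stop before stage $\kappa$.

Fix $\alpha_0$ with $\rho<\alpha_0<\kappa$ which is above all the truncations that occur before stage $\kappa$. Let $\alpha\in(\alpha_0,\kappa)$ have countable cofinality. Then $\alpha\le\rho_\alpha\in N_\alpha$, and $N_\alpha$ is a direct limit. So $\alpha=i_{\beta\alpha}(\xi)$ for some $\beta\in(\alpha_0,\alpha)$ and $\xi\in N_\beta$.

By Fodor's lemma and $|N_\beta|<\kappa$, the same pair $(\beta,\xi)$ works for two such ordinals $\alpha<\alpha'$. Then $i_{\alpha\alpha'}(\alpha)=\alpha'$. So $\rho_\alpha\le\alpha$, that is, $\rho_\alpha=\alpha$. By (K4), $\alpha$ is regular in the last model, and therefore in $Q$.

However, $\alpha>\omega_2^{\bar H}$, and $\alpha$ has countable cofinality in $\bar H$ because $\bar H$ is closed under $\omega$-sequences. This contradicts (K1) in $\bar H$. ★$_{3.3.b}$

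*End of the proof of 3.3.* By 3.3.b, we can define
$$U=\{A\in\mathcal P(\rho)\cap K:\rho\in\pi(A)\}.$$
This is an ultrafilter on $\mathcal P(\rho)\cap K$ which contains all final segments of $\rho$.

If $A_n\in U$ for $n<\omega$, then $\langle A_n:n<\omega\rangle\in\bar H$ and $\rho\in\pi(\bigcap_nA_n)$. So $\bigcap_nA_n\ne\emptyset$. Hence the ultrapower of $K$ by $U$ is well founded. The ultrapower map moves $\rho$, contrary to (K2). ★$_{3.3}$

**Conclusion 3.4.** By 1.3 and 3.3, the following are equiconsistent over ZFC.

(1) There is a measurable cardinal.

(2) There are an inner model $V$ and a regular uncountable $\kappa$ such that $(\kappa^+)^V=\kappa^+$, ${}^\omega\kappa\not\subseteq V$, and $V$ contains a club of $\mathcal P_\kappa(\kappa^+)$.

**Concluding remarks 3.5.** We do not know whether assumption *(ii)* can be dropped from 3.3. We have also not determined the exact strength of 2.0. In that example the ground model computes $\kappa^+$ correctly, so 3.3 gives a measurable cardinal as a lower bound for examples of that kind.
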